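\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Aa{{\mathcal A}}
\def\Dd{{\mathcal D}}
\def\Oo{{\mathcal O}}
\def\Uu{{\mathcal U}}
\def\ii{{\mathrm i}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[The GKZ system and exceptional collections]{Large parameter asymptotics
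of the better behaved GKZ system and exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a counterpart of Dubrovin's conjecture and of Gamma conjecture II for
toric Calabi--Yau stacks. The better behaved GKZ system is a system of difference
equations in its parameter. We show that its canonical asymptotic solutions, in
every generic direction and at every generic point of the moduli space, are the
Gamma series of a full periodic exceptional collection of equivariant complexes.
Birkhoff's connection matrix is the inverse of the Euler matrix of this collection.
Thus the asymptotics of hypergeometric functions compute the Hilbert series of a
positively graded dg algebra which is a crepant categorical resolution of the
Gorenstein toric singularity.
\end{abstract}

\maketitle

\section{Introduction}
The hypergeometric systems of Gelfand, Kapranov and Zelevinsky \cite{GKZ} are
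closely tied to the derived categories of toric stacks. Borisov and Horja
\cite{BH} introduced a better behaved version of these systems, whose rank always
equals that of the Grothendieck group of a crepant resolution $X$ of the
corresponding Gorenstein toric singularity. They predicted that it satisfies a
duality, and that its analytic continuation is described by Fourier--Mukai
transforms. For the parameter $\beta=0$, these predictions were confirmed by
Borisov and Han \cite{BHan} and by Han \cite{Han}. They also asked for a
categorification, which should produce a non-commutative resolution of the
singularity with a transcendental component. For quasi-symmetric weights, a
categorification was given by \v Spenko and Van den Bergh \cite{SV}.

For Fano varieties, the model for such a link between analysis and algebra is
Dubrovin's conjecture \cite{Du}, refined by Gamma conjecture II of Galkin, Golyshev
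and Iritani \cite{GGI}. The asymptotic solutions of the quantum differential
equation at its irregular point should be the classes of a full exceptional
collection, and the Stokes matrix should be its Euler matrix. In the Calabi--Yau
case both sides appear to be missing: the differential equations are regular, and
$X$ has no exceptional objects. In this paper we show that both sides reappear when
the parameter of the system is treated as a variable, and that they agree.

Let us describe the result. Let $v_1,\ldots,v_n$ be generators of a lattice $N$
which lie in a hyperplane $\deg=1$, let $M$ be the dual lattice, and let $V$ be the
normalized volume of the convex hull of the $v_i$. With $\gamma=-\beta\in N_\CC$,
the better behaved GKZ equations take the form
$$
\partial_i I(x,\gamma)=-I(x,\gamma+v_i),\qquad
\sum_{i=1}^n x_i\,I(x,\gamma+v_i)\,v_i=I(x,\gamma)\,\gamma .
$$
Fix a generic $x$ and restrict the second equation to a line
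$\gamma=s\alpha+\gamma_0$, where $\alpha\in N$ is primitive and lies in no
hyperplane spanned by the $v_i$. One gets a difference system of rank $V$ in $s$.
As in Birkhoff's theory \cite{Bi}, it has two canonical bases of solutions $I_j^+$
and $I_j^-$, singled out by their asymptotics in the right and in the left
half-plane. They are indexed by the critical points of the function
$\sum_i x_ie^{z(v_i)}-z(\alpha)$ on $M_\CC$.

On the other hand, each torus equivariant complex $E$ on $X$ has a Gamma series
$I_E$, which can be continued to $x$ along any path of non-degenerate points. Our
main result, Theorem \ref{main}, provides complexes $E_1,\ldots,E_V$ such that
$$
I_j^+=I_{E_j},\qquad I_j^+=\sum_{i=1}^V\chi_T(E_i,E_j)\,I_i^- .
$$
Here $\chi_T$ is the equivariant Euler pairing, in which a character $m\in M$ is
read as $e^{2\pi\ii m(\gamma)}$. The twists of the $E_j$ by characters form a full
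exceptional collection in the equivariant derived category with support on the
attracting set of $\alpha$. There is no restriction on the dimension, on the
polytope or on the orbifold structure of $X$.

When $\alpha$ is in the interior of the cone spanned by the $v_i$, the attracting
set is all of $X$. The endomorphisms of $\bigoplus E_j$ then form a positively
graded dg algebra on $V$ vertices which resolves the singularity, and its Hilbert
series is the inverse of Birkhoff's connection matrix (Corollary \ref{algebra}).
This algebra need not be concentrated in cohomological degree zero. So we do not
prove Van den Bergh's conjecture that Gorenstein toric singularities have
non-commutative crepant resolutions by ordinary algebras, for which see
\cite{VdB,MS}.

The asymptotic bases go back to Aomoto \cite{Ao}. Matsubara-Heo
\cite[Section 1.2]{MH} points out that it is not clear how to expand such
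solutions into convergent series. Theorem \ref{large} gives this expansion for the
system above. The closest earlier results concern Stokes data of
\emph{differential} equations: see Iritani \cite{Ir} and Fang and Zhou \cite{FZ}
for toric Fano geometry, and \cite{FIMS,TV,CV} for the equivariant quantum
cohomology of projective spaces. Our objects are built with the window theorem of
Halpern-Leistner \cite{HL}, see also \cite{BFK}. The idea that windows reflect
growth conditions comes from Herbst, Hori and Page \cite{HHP}. The objects are
analogues of stable envelopes, which Aganagic and Okounkov \cite{AO} related to
connection matrices of $q$-difference equations for Nakajima varieties.

The paper is organized as follows. In section \ref{s:series} we define the Gamma
series and study their poles and growth. In section \ref{s:asymp} we construct the
asymptotic solutions. Section \ref{s:exc} is algebraic and deals with exceptional
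collections. In section \ref{s:large} we compare the two sides near a large radius
limit, and in section \ref{s:main} we carry the comparison over the whole moduli
space. The last section lists some questions that remain open.

\section{The better behaved GKZ system and its Gamma series}\label{s:series}

The following notation is fixed for the whole paper. The lattice $N$ has rank $d$
and is generated by $\Aa=(v_1,\ldots,v_n)$, and $\deg\in M=\Hom(N,\ZZ)$ takes the
value $1$ on every $v_i$. The cone spanned by the $v_i$ is $K_\RR$, and
$K=K_\RR\cap N$. A \emph{facet functional} is a primitive $m\in M$ which is
nonnegative on $K$ and vanishes on a facet. We write $q^m$ for $m$ viewed in
$\ZZ[M]$, and also for the function $e^{2\pi\ii m(\gamma)}$ on $N_\CC$.

We fix a primitive $\alpha\in N$ which lies in no hyperplane spanned by elements of
$\Aa$, and we put $\kappa=\deg\alpha$. Let $\Omega_\alpha\subset N_\CC$ be the set
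of $\gamma$ such that $\re m(\gamma)>0$ for all facet functionals $m$ with
$m(\alpha)>0$.

Let $\Uu\subset(\CC^*)^n$ be the set of $x$ for which $f=\sum x_i[v_i]$ is
non-degenerate in the sense of \cite[Section 3]{BH}. For such $x$ the logarithmic
derivatives of $f$ form a regular sequence in $\CC[K]$, and the quotient $R(f,K)$
has dimension $V$. Equivalently, they define a finite flat map
$\Spec\CC[K]\to N_\CC$ of degree $V$.

\begin{definition}
A \emph{solution} is a function $I(x,\gamma)$ which satisfies
\begin{equation}\label{gkz}
\partial_i I(x,\gamma)=-I(x,\gamma+v_i),\qquad
\sum_{i=1}^n x_i\,I(x,\gamma+v_i)\,v_i=I(x,\gamma)\,\gamma .
\end{equation}
\end{definition}

These equations say that the functions $\Phi_c=(-1)^{\deg c}I(x,c-\beta)$,
$c\in K$, satisfy the system ${\rm GKZ}(\Aa,K;\beta)$ of \cite{BH}. We often omit
$x$ from the notation.

\begin{lemma}\label{reduce}
Near a point of $\Uu$, choose $c_1=0,c_2,\ldots,c_V\in K$ whose monomials form a
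basis of $R(f,K)$. For a solution $I$, let $Y_I(\gamma)$ be the column
$(I(\gamma+c_k))_k$. For each $c\in K$ there is a matrix $B_c$, holomorphic in $x$,
polynomial in $\gamma$ and independent of $I$, such that
$Y_I(\gamma+c)=B_c(\gamma)Y_I(\gamma)$.
\end{lemma}

\begin{proof}
Any monomial of $\CC[K]$ is a combination of the $[c_k]$ and of elements
$\sum_i x_i m(v_i)[c'+v_i]$ with $c'$ of smaller degree. The coefficients can be
taken holomorphic in $x$. By \eqref{gkz},
$\sum_i x_im(v_i)I(\gamma+c'+v_i)=m(\gamma+c')I(\gamma+c')$, and we conclude by
induction on the degree.
\end{proof}

In particular $\partial_iY_I=-B_{v_i}Y_I$. So a solution which is holomorphic for
$\gamma\in\Omega_\alpha$ continues along any path in $\Uu$ and keeps this property.

Let $\Sigma$ be a regular triangulation of $\Aa$, whose cones we view as subsets of
$\{1,\ldots,n\}$. The letter $\sigma$ always denotes a maximal cone, and
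$\vol\sigma$ is the index of the span of its vectors in $N$, so that
$\sum\vol\sigma=V$. We write $\gamma=\sum_{i\in\sigma}p_i^\sigma(\gamma)v_i$ and
set
$$
w^\sigma=p^\sigma(\alpha),\qquad
\sigma^\pm=\{i\in\sigma:\pm w^\sigma_i>0\},\qquad
\eta_\sigma=\sum_{i\in\sigma^-}|w_i^\sigma| .
$$
No $w_i^\sigma$ is zero, so the $w^\sigma$ are distinct as vectors in $\QQ^n$.

By regularity there are $\omega\in\RR^n$ and $\psi_\sigma\in M_\RR$ with
$\psi_\sigma(v_i)\le\omega_i$, where equality holds exactly for $i\in\sigma$. We
take $\omega$ so that the numbers $\psi_\sigma(\alpha)$ are distinct, and we order
the maximal cones by these numbers. Evaluating $\psi_\sigma-\psi_{\sigma'}$ on
$\alpha=\sum w_i^\sigma v_i$ shows that, for $\sigma'\neq\sigma$,
\begin{equation}\label{order}
\sigma'\supset\sigma^-\ \Rightarrow\ \sigma'<\sigma,\qquad
\sigma'\supset\sigma^+\ \Rightarrow\ \sigma'>\sigma .
\end{equation}

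Let $X$ be the toric Deligne--Mumford stack of $\Sigma$, see \cite{BCS}, and let
$T$ be its torus. The stack $[X/T]$ is the open substack of $[\CC^n/(\CC^*)^n]$
covered by the charts $U_\tau=[\CC^\tau/(\CC^*)^\tau]$, $\tau\in\Sigma$. Let $\Dd$
be its bounded derived category of coherent sheaves. The coordinate divisors $D_i$
give line bundles $\Oo(a)=\Oo(\sum a_iD_i)$ for $a\in\ZZ^n$. We embed $M$ in
$\ZZ^n$ and in each $\ZZ^\sigma$ by $m\mapsto(m(v_i))$. Then
$E(m)=E\otimes\Oo(m)$ is the twist of $E$ by a character of $T$.

The restriction of $E\in\Dd$ to $U_\tau$ is represented by a finite minimal complex
of sums of line bundles $\Oo(a)$, $a\in\ZZ^\tau$. We call the $a$ that occur the
\emph{weights} of $E$ at $\tau$. The class of this complex is a Laurent polynomial
$E_\tau=\sum_a n_{\tau,a}q^a\in\ZZ[\ZZ^\tau]$.

Let $A_\sigma\subset U_\sigma$ be the intersection of the $D_i$ with
$i\in\sigma^-$. The orbit of a cone $\tau$ lies in $A_\sigma$ if and only if
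$\sigma^-\subset\tau\subset\sigma$. This means that a relative interior point of
$\tau$ enters $\sigma$ when it is pushed in the direction $\alpha$. Hence the cells
$A_\sigma$ are disjoint. Their union $Z_\alpha$, the attracting set, is closed. It
consists of the orbits of those $\tau$ which lie in no facet with $m(\alpha)<0$. By
\eqref{order}, each $\bigcup_{\sigma'\le\sigma}A_{\sigma'}$ is closed too. We denote
by $\Dd_\alpha\subset\Dd$ the subcategory of complexes supported on $Z_\alpha$. If
$\alpha$ is in the interior of $K_\RR$, then $\Dd_\alpha=\Dd$.

\begin{definition}
For $a\in\ZZ^\sigma$ and a choice of $\log x$, put
$$
I_{\sigma,a}(x,\gamma)=\frac1{\vol\sigma}\sum_{l}\ \prod_{j\notin\sigma}
\frac{(-x_j)^{l_j}}{l_j!}\ \prod_{i\in\sigma}\Gamma(p_i)\,x_i^{-p_i}e^{2\pi\ii a_ip_i},
$$
where $l=(l_j)_{j\notin\sigma}$ runs over nonnegative integer vectors and
$p=p^\sigma(\gamma+\sum l_jv_j)$. The \emph{Gamma series} of $E\in\Dd$ is
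$I_E=\sum_{\sigma,a}n_{\sigma,a}I_{\sigma,a}$.
\end{definition}

These are the series of \cite{GKZ}, combined as in the equivariant form of the
integral structure of \cite{Ir}. They satisfy \eqref{gkz} termwise, and
$I_{E(m)}=q^mI_E$. We use them near the points $x(\lambda)$ given by
\begin{equation}\label{ray}
\log x_i=-\lambda\omega_i+2\pi\ii\delta_i,\qquad\lambda\gg0,
\end{equation}
where $\delta\in\RR^n$ is fixed and $1,\delta_1,\ldots,\delta_n$ are linearly
independent over $\QQ$. For $a\in\RR^\sigma$ we set
$$
\ell_\sigma(a)=\sum_{i\in\sigma}w_i^\sigma(a_i-\delta_i).
$$

\begin{lemma}\label{growth}
Let $\varepsilon>0$ and let $\lambda$ be large enough. Near $x(\lambda)$ the series
$I_{\sigma,a}$ converge to meromorphic functions of $\gamma$, with at most simple
poles on the hyperplanes $p_i^\sigma(\gamma)\in\frac1{\vol\sigma}\ZZ$. If
$x=x(\lambda)$, $\gamma_0$ is fixed, $\re s$ is bounded and $|\im s|\to\infty$, then
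$$
|I_{\sigma,a}(s\alpha+\gamma_0)|\le |s|^{O(1)}\,
\big|s^{\kappa s}e^{2\pi\ii\ell_\sigma(a)s}\big|\,
e^{(2\pi\varepsilon-\pi\eta_\sigma)|\im s|}.
$$
\end{lemma}

\begin{proof}
The term $l=0$ satisfies the estimate with $\varepsilon=0$, by Stirling's formula
and the identity $\sum|w_i^\sigma|=\kappa+2\eta_\sigma$. Now put
$p=p^\sigma(\gamma)$, $L=\sum l_j>0$ and $\nu=p^\sigma(\sum l_jv_j)$. Then
$\sum\nu_i=L$ and $|\nu_i|\le CL$, where $C$ denotes constants depending only on
$\Aa$. The ratio of the $l$-th term to the initial one has absolute value at most
$$
\frac{\varrho^L}{\prod l_j!}\prod_{i\in\sigma}\Big|\frac{\Gamma(p_i+\nu_i)}{\Gamma(p_i)}\Big|,
$$
where $\varrho\to0$ as $\lambda\to\infty$. For $|\im y|\ge1$ one has
$\re\,\Gamma'(y)/\Gamma(y)=\log|y|+O(1)$. So if all $|\im p_i|\geq1$, the logarithm
of the last product equals
$$
L\log L+\sum_i\int_0^{\nu_i}\log\frac{|p_i+t|}{L}\,dt+O(L).
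$$
The negative part of the integrand has integral at most $2L$ over $\RR$. Hence each
integral is at most $CL(1+\log(1+|p|/L))$ in absolute value. Since
$\prod l_j!\ge(L/en)^L$, the ratio is at most $(C\varrho)^L(1+|p|/L)^{CL}$.

For $0<\epsilon<1$ we have $1+|p|/L\le\epsilon^{-1}e^{\epsilon|p|/L}$. Thus for
small $\varrho$ the sum of the ratios is $O(e^{C\epsilon|p|})$, which gives the
estimate.

The quotient $\Gamma(y)/\Gamma(\re y+\ii)$ is bounded when $\im y$ is bounded and
$y$ stays away from the integers. So the same bound gives normal convergence off
the hyperplanes. After multiplication by
$\prod_i\sin(\pi\vol\sigma\cdot p_i)$ all terms are entire, and the maximum
principle finishes the proof.
\end{proof}

\begin{proposition}\label{holo}
If $E\in\Dd_\alpha$, then $I_E$ is holomorphic on $\Omega_\alpha$.
\end{proposition}

\begin{proof}
It is enough to check that residues vanish at general points of the polar
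hyperplanes. Let $\tau=\sigma\setminus\{k\}$, let $m_\tau\in M$ be a primitive
equation of $\tau$, and put $\vol\tau=\vol\sigma/|m_\tau(v_k)|$. This number depends
only on $\tau$. The poles of the factors $\Gamma(p_k)$ occur at $p_k=-l_k$ with
$l_k\in\ZZ_{\ge0}$. So they are indexed by $(l_j)_{j\notin\tau}$ and lie on the
hyperplanes $m_\tau(\gamma+\sum_{j\notin\tau}l_jv_j)=0$. On such a hyperplane write
$\gamma+\sum_{j\notin\tau} l_jv_j=\sum_{i\in\tau}p_iv_i$. The contribution of
$\sigma$ to the residue of $I_E$ with respect to $m_\tau$ is
$$
\frac{\operatorname{sign}m_\tau(v_k)}{\vol\tau}\sum_{a\in\ZZ^\tau}n_{\tau,a}
\prod_{j\notin\tau}\frac{(-x_j)^{l_j}}{l_j!}
\prod_{i\in\tau}\Gamma(p_i)x_i^{-p_i}e^{2\pi\ii a_ip_i}.
$$
If $\tau$ is an interior wall, the contributions of its two neighbors cancel.
Otherwise we may take $m_\tau$ to be a facet functional. If $m_\tau(\alpha)>0$, the
hyperplane misses $\Omega_\alpha$. If $m_\tau(\alpha)<0$, then $U_\tau$ misses
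$Z_\alpha$, so $E_\tau=0$.
\end{proof}

\section{Asymptotic solutions and the connection matrix}\label{s:asymp}

For $x\in\Uu$ and $z\in M_\CC$ put
$$
f(z)=\sum_i x_ie^{z(v_i)},\qquad F(z)=f(z)-z(\alpha),\qquad
\mu(z)=\max_i|x_ie^{z(v_i)}| .
$$
The differential $df$ is the restriction of the finite map $\Spec\CC[K]\to N_\CC$
to the torus $M_\CC/2\pi\ii M$. The boundary of the torus maps to the spans of the
facets, which miss $\alpha$. So $F$ has $V$ critical points modulo $2\pi\ii M$,
counted with multiplicity, and $f=\kappa$ at each of them. For a critical point $z$
write
$$
z(\alpha)=r(z)+2\pi\ii\,h(z),\qquad r(z),h(z)\in\RR .
$$
We call $r$ the \emph{level} and $h$ the \emph{height}. Translation by $2\pi\ii m$
adds $m(\alpha)$ to the height. The critical values of $F$ lie in $V$ vertical
arithmetic progressions.

\begin{definition}
The point $x\in\Uu$ is \emph{Morse} if there are $V$ distinct critical points
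$z_1,\ldots,z_V$ modulo $2\pi\ii M$. It is \emph{admissible} if, in addition, their
heights $h_1,\ldots,h_V$ are distinct modulo $\ZZ$.
\end{definition}

Let $x$ be Morse. At all points whose distance from the critical points exceeds a
given positive number, we have
\begin{equation}\label{tame}
|dF(z)|\ge c\,(1+\mu(z))
\end{equation}
for some $c>0$. Indeed, $\mu$ extends to a proper function on $\Spec\CC[K]$. The
ratio $|df|/\mu$ is bounded below by non-degeneracy and homogeneity, and $df-\alpha$
has no zeros on the boundary. The constant is locally uniform in $x$.

We call an angle $\phi$ \emph{clear} for a critical point $z$ if the following holds
for some $t_0>0$. The vanishing spheres over $F(z)+t$, $|t|\le t_0$, lie in a Morse
chart at $z$, and no critical value lies on the half-line
$F(z)+e^{-\ii\phi}[t_0,\infty)$. This is an open condition on $\phi$ and $x$. We
then transport the vanishing sphere over the half-line by the vector field
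$e^{-\ii\phi}\,\overline{dF}/|dF|^2$. This gives the Lefschetz thimble $L_z^\phi$,
as in \cite{Ph}.

\begin{proposition}\label{thimble}
Let $\phi$ be clear for $z$. The integral
\begin{equation}\label{integral}
I_z^\phi(\gamma)=u^{\deg\gamma}\int_{L_z^\phi}e^{-uf(\zeta)+\zeta(\gamma)}\,d\zeta,
\qquad|\arg u-\phi|<\pi/2,
\end{equation}
converges if $\re(ue^{-\ii\phi})>C(1+|\gamma-u\alpha|)$. It does not depend on $u$,
it is locally constant in $\phi$, and it is a solution. For some $\epsilon>0$, and
locally uniformly in $\gamma_0$,
\begin{equation}\label{asymp}
I_z^\phi(\gamma)=\frac{(2\pi)^{d/2}}{\sqrt{\det F''(z)}}\;
s^{\deg\gamma-d/2}\,e^{-\kappa s}\,e^{z(\gamma)}\big(1+O(1/s)\big),
\qquad\gamma=s\alpha+\gamma_0,
\end{equation}
as $s\to\infty$ in the sector $|\arg s-\phi|\le\pi/2+\epsilon$. The sign of the
square root corresponds to the orientation of the thimble.
\end{proposition}

\begin{proof}
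The half-line keeps a positive distance from the critical values, so \eqref{tame}
holds along the flow for $t\geq t_0$. The second derivatives of $F$ are $O(\mu)$.
Hence the vector field and its derivative are bounded there, and the flow exists
for all time. The sphere at time $t$ lies within distance $O(t)$ of $z$ and has
volume $e^{O(t)}$. The exponent in \eqref{integral} equals
$-uF(\zeta)+\zeta(\gamma-u\alpha)$, which gives the convergence.

These bounds are locally uniform in $\phi$ and $x$. So we may apply Stokes' theorem
and differentiate under the integral sign. This proves \eqref{gkz} and the
independence of $\phi$. The operator $u\partial_u$ multiplies the integrand by
$\deg\gamma-uf$, which is the same as differentiating it along $\deg\in M$. So the
result is zero. The domain of convergence is convex in $(u,\gamma)$, and we get a
well defined function of $\gamma$. Finally, take $u=s$ and apply Laplace's method.
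Varying $\phi$ slightly gives the sector in the statement.
\end{proof}

Suppose that $0$ is clear for all critical points, and write $I_j^+=I_{z_j}^0$. We
fix $\gamma_0$ and regard $Y_I$ as a function of $s$, with
$\gamma=s\alpha+\gamma_0$. Let $Y^+(s)$ be the matrix with columns $Y_{I_j^+}$. By
\eqref{asymp}, it is a scalar multiple of
\begin{equation}\label{matrix}
\diag(s^{\deg c_k})\,\big(Z+O(1/s)\big)\,\diag(e^{z_j(\gamma)}),\qquad
Z_{kj}=\frac{e^{z_j(c_k)}}{\sqrt{\det F''(z_j)}} .
\end{equation}
The matrix $Z$ is invertible, because the $[c_k]$ restrict to a basis of functions
on every fiber of $\Spec\CC[K]\to N_\CC$. So $Y^+$ is invertible for large $s$ in
the sector.

Choose $c\in K$ with $c+\alpha\in K$. By Lemma \ref{reduce}, every solution
satisfies the difference system
\begin{equation}\label{diff}
B_c(\gamma+\alpha)\,Y(s+1)=B_{c+\alpha}(\gamma)\,Y(s).
\end{equation}
Both coefficient matrices are polynomial in $s$. They are invertible for all but
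finitely many $s$, as one sees by applying them to $Y^+$.

\begin{lemma}\label{compare}
Let $I$ be a solution which is holomorphic on $\Omega_\alpha$. Then
$Y_I=\sum_jC_j(s)Y_{I_j^+}$, where the $C_j$ are entire and $1$-periodic. Suppose
that
$$
|Y_I(s)|\le|s|^{O(1)}\big|s^{\kappa s}e^{2\pi\ii hs}\big|\,e^{2\pi\varepsilon|\im s|}
$$
at both ends of vertical strips. Then $C_j$ is a combination of the functions
$e^{2\pi\ii ks}$ with $|h_j+k-h|\le\varepsilon$.
\end{lemma}

\begin{proof}
The column $(Y^+)^{-1}Y_I$ is holomorphic for $\re s\gg0$ and periodic by
\eqref{diff}, so it is entire. By \eqref{matrix}, the function
$C_j(s)e^{2\pi\ii(h_j-h)s}$ is bounded by $|s|^{O(1)}e^{2\pi\varepsilon|\im s|}$.
Computing the Fourier coefficients on horizontal segments with
$\im s\to\pm\infty$ gives the claim.
\end{proof}

Now let $x$ be admissible. Then $0$ and $-\pi$ are clear for all critical points,
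and the lemma shows that the asymptotics \eqref{asymp} determine $I_j^+$. We put
$I_j^-=I_{z_j}^{-\pi}$, with the same square root as for $I_j^+$, and form the
matrix $Y^-$. By \eqref{diff}, both $Y^\pm$ extend meromorphically to all $s$.

\begin{definition}
The periodic matrix $P=(Y^+)^{-1}Y^-$ is Birkhoff's \emph{connection matrix}.
\end{definition}

The two sectors overlap around both halves of the imaginary axis. Their
determinations of $\arg s$ agree on the lower half and differ by $2\pi$ on the upper
half. So with $D=\diag(e^{2\pi\ii h_js})$, formula \eqref{matrix} gives
\begin{equation}\label{ends}
\lim_{\im s\to-\infty}DPD^{-1}=1,\qquad
\lim_{\im s\to+\infty}(-1)^dq^{\deg}DPD^{-1}=1,
\end{equation}
uniformly in vertical strips.

We next describe the jumps of $Y^\pm$. Let $x^*$ be a Morse point at which the
numbers $e^{z_j(\alpha)}$ are distinct. Choose the $z_j$ so that any two heights at
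$x^*$ are equal or differ by a non-integer. Indices of equal height form a
\emph{block}, and the levels within a block are distinct. Let $G_+$ be the group of
matrices with diagonal entries $1$ whose $(i,j)$ entry, for $i\ne j$, vanishes
unless $i,j$ are in one block and $r(z_i)<r(z_j)$. Let $G_-$ be the transposed
group.

\begin{lemma}\label{jump}
Let $x,x'$ be admissible points in a small ball around $x^*$. After continuation
within the ball, $Y^\pm_{x'}=Y^\pm_xA_\pm$, where $A_\pm\in G_\pm$ does not depend
on $s$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ so that all angles in $(0,\epsilon]$ are clear at $x^*$. The
integrals $I^\epsilon_{z_j}$ are then holomorphic on a small ball. At an admissible
point of this ball, turn $\phi$ from $\epsilon$ to $0$. Since $F=\kappa-z(\alpha)$
at critical points, the half-line of $z_j$ can only cross the values of the points
$z_i+2\pi\ii m$ with $i$ in the block of $j$, $r(z_i)<r(z_j)$ and $m(\alpha)=0$.

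By the Picard--Lefschetz formula, the thimble changes by a combination of the
thimbles of these points. The combination is finite because the transported sphere
is compact. The corresponding integrals are $q^mI_{z_i}^\phi$, and $q^m$ does not
depend on $s$. So $Y^+_x$ and $Y^+_{x'}$ differ from the same matrix by elements of
$G_+$. The argument for $Y^-$ is the same, with the levels reversed.
\end{proof}

\section{Periodic exceptional collections}\label{s:exc}

Unless a subscript says otherwise, $\RHom$ is taken in the equivariant category
$\Dd$.

\begin{definition}
Let $E_1,\ldots,E_V\in\Dd_\alpha$ and $h_1,\ldots,h_V\in\RR$. Assign to $E_j(m)$
the height $h_j+m(\alpha)$. These objects form a \emph{periodic exceptional
collection} if $\RHom(E_j,E_j)=\CC$, and if $\RHom(E,E')=0$ for distinct members
$E,E'$ unless $E$ has smaller height than $E'$. The collection is \emph{full} if
its members generate $\Dd_\alpha$ as a triangulated category.
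\end{definition}

\begin{lemma}\label{local}
Let $E\in\Dd_\alpha$ and $E'\in\Dd$. Then $\RHom(E,E')$ has a finite filtration
with one-dimensional factors. There is one factor for each $\sigma$ and each pair
of summands $\Oo(a)$, $\Oo(a')$ of the minimal complexes of $E$, $E'$ on $U_\sigma$
such that
$$
a'_i\ge a_i\ \text{ for } i\in\sigma^+,\qquad a'_i<a_i\ \text{ for } i\in\sigma^- .
$$
Such a pair satisfies $\ell_\sigma(a')-\ell_\sigma(a)\ge\eta_\sigma$, with equality
only if $a-a'$ is the indicator vector $\one_{\sigma^-}$.
\end{lemma}

\begin{proof}
The complex $E^\vee\otimes E'$ is supported on $Z_\alpha$. So its cohomology is
filtered by the local cohomologies along the cells $A_\sigma$, which can be
computed on $U_\sigma$. The local cohomology of $\Oo_{\CC^\sigma}$ along $A_\sigma$
sits in degree $|\sigma^-|$. It has a basis of Laurent monomials whose exponents
are nonnegative on $\sigma^+$ and negative on $\sigma^-$. It remains to take
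invariants.
\end{proof}

In particular, for a given value of $m(\alpha)$ only finitely many of the complexes
$\RHom(E(m),E')$ are nonzero.

Define the Euler pairing, a rational function on $T$, by
\begin{equation}\label{euler}
\chi_T(E,E')=\sum_\sigma \operatorname{Av}_\sigma
\frac{\overline{E_\sigma}\,E'_\sigma}{\prod_{i\in\sigma}(1-q^{-e_i})}.
\end{equation}
Here $\overline{q^a}=q^{-a}$, the $e_i$ are the standard basis vectors, and
$\operatorname{Av}_\sigma$ is the average over the finite group
$\Hom(\ZZ^\sigma/M,\CC^*)$. The proof of Lemma \ref{local} shows that, for
$E\in\Dd_\alpha$, the expansion of \eqref{euler} in decreasing order of $m(\alpha)$
is $\sum_m\chi(\RHom(E(m),E'))\,q^m$. It is also clear from \eqref{euler} that
$$
\chi_T(E,E')=(-1)^dq^{\deg}\,\overline{\chi_T(E',E)} .
$$
These two facts have the following consequence.

\begin{corollary}\label{gram}
Let $H=(\chi_T(E_i,E_j))$ be the Euler matrix of a periodic exceptional collection.
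Then $H$ is invertible, and the restriction of $H^{-1}$ to any line
$\gamma=s\alpha+\gamma_0$ satisfies \eqref{ends}.
\end{corollary}

\begin{proof}
The expansion converges for $\im s\ll0$. Apart from the constant terms $1$ on the
diagonal, each monomial $q^m$ of $H_{ij}$ has $h_i+m(\alpha)<h_j$. This gives the
first limit, and the symmetry gives the second.
\end{proof}

We now construct the collection which belongs to the ray \eqref{ray}. Let
$\mathcal B_\sigma=\ZZ^\sigma+\frac12\one_{\sigma^-}$. The group $M$ acts on this
set with $\vol\sigma$ orbits. The sets $\ell_\sigma(\mathcal B_\sigma)\subset\RR$
are discrete, and they are pairwise disjoint by the choice of $\delta$.

\begin{proposition}\label{windows}
For $b\in\mathcal B_\sigma$ there is a unique $E_{\sigma,b}\in\Dd_\alpha$ with the
following properties.
\begin{enumerate}
\item Outside $\bigcup_{\sigma'<\sigma}A_{\sigma'}$ it is the sheaf
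$\Oo_{A_\sigma}(b+\frac12\one_{\sigma^-})$.
\item Its weights $a$ at any $\sigma'\ne\sigma$ satisfy
$|\ell_{\sigma'}(a)-\ell_\sigma(b)|<\eta_{\sigma'}/2$.
\end{enumerate}
These objects form a full periodic exceptional collection with heights
$\ell_\sigma(b)$.
\end{proposition}

\begin{proof}
We use \cite[Lemma 2.9 and Theorem 2.10]{HL}. Let a reductive group act on a smooth
quasi-projective variety, and let a closed subset have a Kempf--Ness
stratification. For each stratum, fix a half-open interval whose length is the
weight of its cocharacter on the determinant of its conormal bundle. Consider the
equivariant complexes whose weights along the fixed locus of each stratum lie in
its interval. The theorem says that restriction identifies this category with the
equivariant derived category of the open complement.

For a torus, a Kempf--Ness stratum is the attracting set of a component of the
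fixed locus of a cocharacter, required to be closed once the earlier strata are
removed. So the cells $A_{\sigma'}$, $\sigma'<\sigma$, are such strata for
$(\CC^*)^n$. The cocharacters are positive multiples of the $w^{\sigma'}$, and the
lengths are the same multiples of the $\eta_{\sigma'}$. No weight can fall on an
endpoint in (2), since
$\ell_{\sigma'}(a)\pm\eta_{\sigma'}/2\in\ell_{\sigma'}(\mathcal B_{\sigma'})$. For
$\sigma'>\sigma$ there are no weights. This proves existence and uniqueness, and
uniqueness gives $E_{\sigma,b}(m)=E_{\sigma,b+m}$.

By the Koszul resolution, the weights of $E_{\sigma,b}$ at $\sigma$ are
$b+\frac12\sum_{i\in\sigma^-}\pm e_i$, each occurring once. So for every $\sigma'$
and every weight $a$ at $\sigma'$,
\begin{equation}\label{closed}
|\ell_{\sigma'}(a)-\ell_\sigma(b)|\le\eta_{\sigma'}/2 .
\end{equation}
Let $E,E'$ be members with heights $h\ge h'$. By \eqref{closed}, a pair $(a,a')$ can
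contribute in Lemma \ref{local} only if $h=h'$ and both weights are extreme. Then
$E=E_{\sigma,b}$, $E'=E_{\sigma,b'}$, $a=b+\frac12\one_{\sigma^-}$ and
$a'=b'-\frac12\one_{\sigma^-}$. The equality case of the lemma forces $b=b'$, and
then there is exactly one factor. So the collection is exceptional.

Complexes on $U_\sigma$ with support on $A_\sigma$ are generated by the sheaves
$\Oo_{A_\sigma}(a)$. By induction on $\sigma$, the $E_{\sigma',b}$ with
$\sigma'\le\sigma$ generate all complexes supported on
$\bigcup_{\sigma'\le\sigma}A_{\sigma'}$. So the collection is full.
\end{proof}

\begin{lemma}\label{dual}
Let $E_1,\ldots,E_V$ represent the $M$-orbits of this collection, and let $H$ be
their Euler matrix. Then the functions $\sum_i(H^{-1})_{ij}I_{E_i}$ are holomorphic
on $\Omega_{-\alpha}$.
\end{lemma}

\begin{proof}
Let $W_\sigma=\bigcap_{i\in\sigma^+}D_i$. This is the closure of the cell of
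$\sigma$ for $-\alpha$, so $\Oo_{W_\sigma}(a)\in\Dd_{-\alpha}$. The set
$Z_\alpha\cap Z_{-\alpha}$ consists of orbits of interior cones, so it is proper in
$X$. Hence $\chi_T(E_{\sigma',b},\Oo_{W_\sigma}(a))\in\ZZ[M]$.

By \eqref{order} and \eqref{euler}, this pairing vanishes for $\sigma'<\sigma$. For
$\sigma'=\sigma$ only the term of $\sigma$ survives, and it is the average of a
signed monomial. It equals $\pm q^m$ for one class of $a$ in $\ZZ^\sigma/M$, which
corresponds bijectively to the class of $b$, and it is zero for the other classes.

So the pairing between the $E_i$ and a suitable set of $V$ sheaves
$\Oo_{W_\sigma}(a)$ is invertible over $\ZZ[M]$. Thus there are $\ZZ[M]$-linear
combinations $S_j$ of these sheaves with $\chi_T(E_i,S_j)$ equal to the identity
matrix. In $\bigoplus_\sigma\ZZ[\ZZ^\sigma]$, a free $\ZZ[M]$-module of rank $V$,
we then have $S_j=\sum_i(H^{-1})_{ij}E_i$. Now apply Proposition \ref{holo} to
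$-\alpha$.
\end{proof}

\begin{lemma}\label{mutation}
Consider a full periodic exceptional collection whose heights are distinct modulo
$\ZZ$. Suppose that $h_i<h_j$ and that no member has height strictly between them.
One can exchange these two heights and obtain a full periodic exceptional
collection by replacing only the orbit of $E_j$, or only the orbit of $E_i$. The
class of the replaced object changes by a $\ZZ[M\cap\alpha^\perp]$-multiple of the
class of the other one.
\end{lemma}

\begin{proof}
Use the cone of the first map below, or the fiber of the second:
$$
\bigoplus_{m\in\alpha^\perp}\RHom(E_i(m),E_j)\otimes E_i(m)\to E_j,\qquad
E_i\to\bigoplus_{m\in\alpha^\perp}\RHom(E_i,E_j(m))^*\otimes E_j(m).
$$
The sums are finite by Lemma \ref{local}, and members of equal height are mutually
orthogonal. So these are the usual left and right mutations of two adjacent
orthogonal families. They commute with twists by $M$ and do not change the
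subcategory generated by the two families.
\end{proof}

\section{Asymptotic solutions near a large radius limit}\label{s:large}

In this section $x=x(\lambda)$. As $\lambda\to\infty$, the function
$F(\lambda\psi_\sigma+z)+\lambda\psi_\sigma(\alpha)$ converges locally uniformly to
$$
F_\sigma(z)=\sum_{i\in\sigma}\big(e^{z(v_i)+2\pi\ii\delta_i}-w_i^\sigma z(v_i)\big).
$$
The critical points of $F_\sigma$ are non-degenerate and are indexed by
$b\in\mathcal B_\sigma$. They give critical points $z_{\sigma,b}$ of $F$ with
$$
z_{\sigma,b}(v_i)=\lambda\omega_i+\log|w_i^\sigma|+2\pi\ii(b_i-\delta_i)+o(1),
\qquad i\in\sigma .
$$
There are $V$ of them modulo $2\pi\ii M$. The height of $z_{\sigma,b}$ tends to
$\ell_\sigma(b)$.

\begin{lemma}\label{uniform}
For large $\lambda$, the point $x(\lambda)$ is Morse and $0$ is clear for all
critical points. The estimate \eqref{tame}, and the bounds on the thimbles $L^0_z$
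in the proof of Proposition \ref{thimble}, hold uniformly in $\lambda$.
\end{lemma}

\begin{proof}
Suppose that \eqref{tame} fails along a sequence with $\lambda\to\infty$, at points
$z$ which keep a fixed distance from all $z_{\sigma,b}$. Put $y_i=x_ie^{z(v_i)}$.
After passing to a subsequence, $y/(1+\mu)$ converges. Let $\tau$ be the support of
the limit. The linear functions $\psi=(\re z-\log(1+\mu)\deg)/\lambda$ satisfy
$\psi(v_i)\le\omega_i$ for all $i$, and $\psi(v_i)\to\omega_i$ for $i\in\tau$. A
projection of a polyhedron is closed, so some linear function satisfies all these
inequalities with equality on $\tau$. Thus $\tau\in\Sigma$.

By assumption $(\sum y_iv_i-\alpha)/(1+\mu)\to0$. The $v_i$, $i\in\tau$, are
independent, so $\mu$ is bounded and $\alpha$ lies in their span. Hence $\tau$ is a
maximal cone $\sigma$, and $y_i\to w_i^\sigma$ for $i\in\sigma$. This means that $z$
approaches the set of the $z_{\sigma,b}$, a contradiction.

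By homogeneity, \eqref{tame} implies $|df|\ge c\mu$, so $x(\lambda)\in\Uu$. The
$z_{\sigma,b}$ are then all the critical points. They have Morse charts of uniform
size, so we may use a fixed $t_0$. Critical points with the same limit height as
$z_{\sigma,b}$ belong to the same $\sigma$, and their values differ from
$F(z_{\sigma,b})$ by $o(1)$. All other critical values keep a fixed vertical
distance from it. So the half-line $F(z_{\sigma,b})+[t_0,\infty)$ stays uniformly
away from the critical values, and the remaining claims follow.
\end{proof}

\begin{theorem}\label{large}
For large $\lambda$ and a suitable orientation of the thimble,
$I^0_{z_{\sigma,b}}=I_{E_{\sigma,b}}$.
\end{theorem}

\begin{proof}
Put $E=E_{\sigma,b}$ and $h=\ell_\sigma(b)$. Choose $\varepsilon$ smaller than half
of the gaps in the discrete set of limit heights. By Proposition \ref{holo}, Lemma
\ref{growth} and \eqref{closed}, the function $I_E$ satisfies the hypotheses of
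Lemma \ref{compare} for large $\lambda$. Thus only critical points of limit height
$h$ occur in its expansion. Using Lemma \ref{reduce} as well, we get
\begin{equation}\label{cluster}
I_E(s\alpha+\gamma_0+c)=\sum_{b'}C_{b'}\,I^0_{z_{\sigma,b'}}(s\alpha+\gamma_0+c),
\qquad c\in K .
\end{equation}
Here $b'$ runs over representatives modulo $M$ of the elements of
$\mathcal B_\sigma$ with $\ell_\sigma(b')=h$, one of which is $b$. The $C_{b'}$ do
not depend on $s$ or $c$. They do not depend on $\lambda$ either, because $Y_{I_E}$
and $Y^+$ satisfy the same differential equations in $x$.

We find them by letting $\lambda\to\infty$. Let $c$ run over a finite subset of $K$
representing $N/\sum_{i\in\sigma}\ZZ v_i$, and put $\gamma=s\alpha+\gamma_0+c$. By
Lemma \ref{uniform}, both sides of \eqref{cluster} are defined for $s\geq s_0$,
with $s_0$ independent of $\lambda$. Fix such an $s$ so that these $\gamma$ avoid
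the polar hyperplanes, and so large that
$\re\psi_{\sigma'}(\gamma)<\re\psi_\sigma(\gamma)$ for $\sigma'<\sigma$. Multiply
\eqref{cluster} by $e^{-\lambda\psi_\sigma(\gamma)}$. Since $E$ has no weights at
$\sigma'>\sigma$, the left side tends to the initial term at $\sigma$, which is
$$
J_b(\gamma)=\frac1{\vol\sigma}\prod_{i\in\sigma}\Gamma(p_i)e^{2\pi\ii(b_i-\delta_i)p_i}
\prod_{i\in\sigma^-}2\ii\sin\pi p_i,\qquad p=p^\sigma(\gamma).
$$

On the right, Lemma \ref{uniform} lets us use dominated convergence. We obtain
integrals over thimbles of $F_\sigma$, which are products of thimbles of the
functions $e^\zeta-w_i^\sigma\zeta$. Each factor is a horizontal line if
$w_i^\sigma>0$, and a Hankel contour in the variable $e^\zeta$ if $w_i^\sigma<0$.
By the formulas of Euler and Hankel, the limit is $J_{b'}(\gamma)$ for a suitable
orientation.

Hence $1=\sum C_{b'}J_{b'}/J_b$. As functions of $c$, the ratios $J_{b'}/J_b$ are
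nonzero multiples of distinct characters of $N/\sum_{i\in\sigma}\ZZ v_i$. So
$C_b=1$ and the other coefficients vanish. This holds for every $\gamma_0$.
\end{proof}

\begin{example}
Let $v_1=(1,0)$, $v_2=(1,1)$, $v_3=(1,2)$, with maximal cones $\sigma=\{1,2\}$ and
$\sigma'=\{2,3\}$, so that $X=T^*\PP^1$. Take $\alpha=v_1+v_2=3v_2-v_3$. Then
$\eta_\sigma=0$, $\eta_{\sigma'}=1$ and
$\ell_{\sigma'}(0)-\ell_\sigma(0)=\delta_1-2\delta_2+\delta_3$. So for
$|\arg(x_1x_3/x_2^2)|<\pi$ the collection consists of the twists of $\Oo$ and
$\Oo_{D_3}$. The asymptotic solutions are $I_{\sigma,0}+I_{\sigma',0}$ and
$I_{\sigma',0}-I_{\sigma',-e_3}$. When the argument drops below $-\pi$, the window
replaces $\Oo$ by $\Oo(-D_3)$, which is its mutation through $\Oo_{D_3}$.
\end{example}

\section{Wall crossing and the relation to non-commutative resolutions}\label{s:main}

Let $\Uu'\subset\Uu$ be the set of Morse points at which the numbers
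$\rho_j=e^{z_j(\alpha)}$ are distinct. Differentiating the critical value gives
$\partial_i\log\rho_j=-e^{z_j(v_i)}$. Since the $v_i$ generate $N$, no ratio
$\rho_j/\rho_k$ with $j\neq k$ is locally constant. So $\Uu'$ is a nonempty Zariski
open set. The admissible points are those where no such ratio is a positive real
number, and they form a dense open subset.

\begin{theorem}\label{main}
Let $x$ be an admissible point, with critical points $z_1,\ldots,z_V$. Continue the
Gamma series to $x$ along any path in $\Uu$ starting at $x(\lambda)$,
$\lambda\gg0$. Then $\Dd_\alpha$ has a full periodic exceptional collection
$E_1,\ldots,E_V$ with heights $h(z_1),\ldots,h(z_V)$ such that
$$
I_j^+=I_{E_j}\quad\text{for all } j,\qquad P=\big(\chi_T(E_i,E_j)\big)^{-1}.
$$
\end{theorem}

\begin{proof}
Translating $z_j$ corresponds to twisting $E_j$, and reversing an orientation
corresponds to a shift. So these choices do not matter. It suffices to check the
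identities on each line $\gamma=s\alpha+\gamma_0$, for objects that do not depend on
$\gamma_0$.

First take an admissible point close to $x(\lambda)$, and the collection of
Proposition \ref{windows}. The limit heights form a discrete set and the true
heights are close to them. So the collection is exceptional for the true heights as
well. By Theorem \ref{large}, $I_j^+=I_{E_j}$. Let $H$ be the Euler matrix and put
$$
Q=P^{-1}H^{-1}=(Y^-)^{-1}\,Y^+H^{-1}.
$$
For $\re s\ll0$ the matrix $Y^-$ is holomorphic and invertible, and $Y^+H^{-1}$ is
holomorphic by Lemma \ref{dual}. So the periodic matrix $Q$ is entire. By
\eqref{ends} and Corollary \ref{gram}, $DQD^{-1}\to1$ at both ends of a vertical
strip. Hence $e^{2\pi\ii ks}$ can occur in $Q_{ij}$ only if $h_i+k=h_j$. Thus $Q=1$,
and the theorem holds at this point.

After a homotopy, we may assume that the path from this point to $x$ lies in
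$\Uu'$ and has only finitely many non-admissible points. Along an admissible
segment the $I_j^\pm$ continue analytically and the order of the heights does not
change. So we only need to cross one non-admissible point $x^*$. We use the blocks
and the groups $G_\pm$ of Lemma \ref{jump}.

Suppose that the theorem holds just before $x^*$. Across $x^*$, the order of the
heights changes only within blocks. Write this change as a sequence of adjacent
transpositions. Perform each of them by Lemma \ref{mutation}, always replacing the
object whose critical point has the higher level. We get a full periodic
exceptional collection $E'$ for the new heights, whose row of classes is
$[E']=[E]A$ with $A\in G_+$. Its Euler matrix is $H'=\overline A^{\,t}HA$. With
$B=(\overline A^{\,t})^{-1}\in G_-$, and with $P'$ the new connection matrix, we
have
$$
H'^{-1}=A^{-1}PB,\qquad P'=A_+^{-1}PA_- .
$$
It remains to show that $a=A_+^{-1}A\in G_+$ and $b=A_-^{-1}B\in G_-$ are both $1$.
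They do not depend on $s$, they are block diagonal, and
\begin{equation}\label{ab}
H'^{-1}=a^{-1}P'b .
\end{equation}

We work in one block. Let $G$ be the group of matrices which are upper
unitriangular for the new order of heights. Both $P'$ and $H'^{-1}$ satisfy
\eqref{ends} for the new heights. So the constant terms of their Fourier expansions
for $\im s\ll0$ belong to $G$. We have $G=(G\cap G_+)(G\cap G_-)$, and a
factorization in $G_+G_-$ is unique. Comparing the factorizations of the constant
terms in \eqref{ab} gives $a,b\in G$.

Now multiply \eqref{ab} by $(-1)^dq^{\deg}$ and take constant terms for
$\im s\gg0$. The same argument shows that $a$ and $b$ lie in the transposed group
$G^t$. Hence $a=b=1$, and the theorem holds just after $x^*$.
\end{proof}

Let $S=\CC[K_\RR^\vee\cap M]$ be the ring of the Gorenstein toric singularity which
is resolved by $X$.

\begin{corollary}\label{algebra}
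Let $\alpha$ be in the interior of $K_\RR$. Let $E=\bigoplus E_j$ be given by
Theorem \ref{main}, and let $\Lambda=\RHom_X(E,E)$, an $M$-graded dg algebra over
$S$.
\begin{enumerate}
\item The category of perfect $\Lambda$-modules is equivalent to $D^b(X)$, and
$\RHom_S(\Lambda,S)\cong\Lambda$.
\item Give $\RHom(E_i(m),E_j)$ the weight $h_j-h_i-m(\alpha)$. Then $H^*(\Lambda)$
lives in nonnegative weights, and its part of weight zero is $\CC^V$.
\item The connection matrix $P$ has entries in $\ZZ[M]$. Its inverse is the Hilbert
series of $\Lambda$, that is,
$$
(P^{-1})_{ij}=\sum_{m\in M}\sum_k(-1)^k\dim\operatorname{Ext}^k(E_i(m),E_j)\,q^m .
$$
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\Lambda=\bigoplus_m\RHom(E(m),E)$. The line bundles $\Oo(a)$ generate
$D^b(X)$, and they lie in $\Dd=\Dd_\alpha$. So $E$ generates $D^b(X)$. The
self-duality is Grothendieck duality for the proper crepant map $X\to\Spec S$. Part
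(2) restates exceptionality, and the formula in (3) is Theorem \ref{main}.

By fullness, the classes $S_j$ in the proof of Lemma \ref{dual} are
$\ZZ[M]$-combinations of the $E_i$. So $P$ has entries in $\ZZ[M]$ near
$x(\lambda)$, and mutations preserve this.
\end{proof}

\section{Further comments and open problems}

If $\Lambda$ has no cohomology in positive degrees, then its self-duality forces it
to be an ordinary algebra which is Cohen--Macaulay over $S$, and $E$ is a tilting
object. We do not know for which polytopes this can be achieved by choosing $x$,
$\alpha$ and the shifts of the $E_j$. Corollary \ref{algebra} gives a necessary
condition in terms of hypergeometric functions alone: for some orientations of the
thimbles, the expansion of $P^{-1}$ must have nonnegative coefficients.

\smallskip
Near a large radius limit the objects $E_j$ are characterized by Proposition
\ref{windows}. Elsewhere they are produced by mutations along a chosen path. We
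have proved that their classes depend only on the homotopy class of the path in
$\Uu$. We have not proved this for the objects themselves.

\smallskip
Finally, we have assumed that $N$ has no torsion and that $\alpha$ is generic. When
$\alpha$ lies on a wall, its fixed components on $X$ have positive dimension. For
example, if $X$ is the canonical bundle of a toric Fano variety and $\alpha$ scales
the fibers, then the fixed locus is the Fano variety itself. An extension of
Theorem \ref{main} to such directions would place the Fano and the Calabi--Yau
statements in one framework.

\end{document}
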